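\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\mh}{\mathbb{H}}
\newcommand{\mx}{\mathbb{X}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\ML}{{\mathcal M}{\mathcal L}(\mathbb{H}^2)}
\def\Dim{\noindent\emph{Proof : }}
\def\cvd{\nopagebreak\par\rightline{$_\blacksquare$}}
\def\eps{\varepsilon}
\def\d{\,\mathrm{d}}

\title{Earthquake failure and broken $T$-symmetry\\ in 3D gravity:
the exact criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
``When a measured lamination fails to produce an earthquake, or an anti
de Sitter spacetime fails to be $T$-symmetric, the reason should be
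visible at a single point at infinity.''

We turn this guess into three necessary and sufficient conditions, with
no assumption of boundedness, regularity or group invariance. The first
determines the {\it range of Thurston's Earthquake Theorem}, that is the
measured laminations of $\mh^2$ which correspond to homeomorphisms of
the circle. The second decides from the curve at infinity whether the
boundary of an AdS convex core is {\it complete}. This solves the
problem, posed by Benedetti and Bonsante, of characterizing AdS
$\ML$-spacetimes and their broken $T$-symmetry in terms of that curve.
It also tells when the earthquake path of a circle homeomorphism
consists of homeomorphisms. The third reads $T$-symmetry off the
lamination. As applications, we replace Thurston's boundedness condition
by a sharp one of logarithmic growth, and we show that along a ray of
laminations $T$-symmetry has a single critical time, while earthquakes
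can exist on an arbitrary $G_\delta$ set of times containing $0$.
\end{abstract}

\noindent\emph{Keywords: measured geodesic lamination, earthquake,
bending, anti de Sitter spacetime, convex core, $T$-symmetry.}

\section{Introduction}

A measured geodesic lamination $\lambda$ can be used either to shear the
hyperbolic plane, or to bend it inside the anti de Sitter space
$\mx_{-1}$. Shearing leads to Thurston's earthquakes \cite{T}. Bending
leads to a maximal globally hyperbolic spacetime $\Uu^{-1}_\lambda$,
which is determined by its {\it curve at infinity}
$c_\lambda\subset S^1\times S^1$. Mess \cite{M} saw that these are two
aspects of one construction. Benedetti and Bonsante \cite{BB1} carried
it out on the space $\ML$ of all measured laminations of the plane, and
they related the resulting {\it $\ML$-spacetimes} to flat, de Sitter and
hyperbolic geometry by canonical rescalings and Wick rotations.

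In this generality three things can go wrong which never do for a
cocompact group. The shearing map need not be onto. The graph of a
circle homeomorphism need not be a curve $c_\lambda$. Finally
$\Uu^{-1}_\lambda$ need not be {\it $T$-symmetric}: with its time
orientation reversed, it may no longer be an $\ML$-spacetime. Examples
of all three are in \cite{BB1}. That paper asks for a characterization
of the $\ML$-spacetimes, and of broken $T$-symmetry, in terms of the
curve at infinity. The problem is tied to an older one, left by
Thurston's theorem: which laminations produce earthquakes? We answer
both.

\paragraph{Earthquake failure}
By \cite{T}, every orientation preserving homeomorphism $f$ of $S^1$ is
the boundary value of a left earthquake. Its lamination $\lambda_f$ is
unique, and it determines $f$ up to post-composition with $PSL(2,\mr)$.
We find the image of the map $f\mapsto\lambda_f$.

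Consider a {\it chain} of $\lambda\in\ML$, that is the family of leaves
met by going to infinity through a nested sequence of leaves. It shrinks
to a point of $S^1$, which we put at $\infty$ in the half-plane model.
Let $-a(t)$ and $b(t)$ be the left and right end-points of the leaf
reached after crossing a mass $t$. Both $a$ and $b$ increase to
$+\infty$, and one of them may take this value. We prove
(Theorem \ref{teoA}):
\smallskip

{\it $\lambda$ fails to produce a left earthquake if and only if it has
a chain of infinite mass with}
\begin{equation}\label{testA}
\int^{\infty}\Big(\frac{a(t)}{e^{t}}+\frac{e^{t}}{b(t)}\Big)\d t
<\infty\ .
\end{equation}
An earthquake is an infinite ordered product of non-commuting
translations, but no such product is left in (\ref{testA}).

\paragraph{The curve at infinity}
The curves at infinity that we consider are the {\it achronal
meridians}: simple closed curves $c\subset S^1\times S^1$ along which
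each coordinate makes one weakly increasing turn. They may contain
horizontal and vertical segments. Given $p\in c$, take positively
oriented projective coordinates $(x,y)$ in which $p=(0,0)$. Follow $c$
from $p$, forwards or backwards, until $|x|=h$, and let $D_+(h)$,
respectively $D_-(h)$, be the value of $|y|$ there ($\infty$ if $y$ has
left the chart). This is ambiguous only for countably many $h$. For the
graph of $f$ we simply have $D_\pm(h)=|f(\pm h)|$.

\begin{defi}\label{corner}{\rm
Let $0<s<1$. The point $p$ is an {\it $s$-corner} of $c$ if
\begin{equation}\label{testB}
\int_0\Big(\frac{D_+(h)^{s}}{h^{1-s}}+
\frac{h^{1-s}}{D_-(h)^{s}}\Big)\frac{\d h}{h}<\infty\ .
\end{equation}
A {\it future corner} is a $\frac12$-corner. A {\it past corner} is
defined like a future one, with $D_+$ and $D_-$ exchanged.}
\end{defi}
As $D_\pm$ are monotone, the choice of coordinates does not matter. At a
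future corner the right slope of $c$ tends to $0$ and the left slope to
$\infty$, at a Dini rate. We prove (Theorem \ref{teoB}):
\smallskip

{\it The curves $c_\lambda$ are exactly the meridians without future
corners, and $T$-symmetry is broken exactly when $c_\lambda$ has a past
corner. For a homeomorphism $f$, the lamination $s\lambda_f$ produces a
left earthquake exactly when the graph of $f$ has no $s$-corner.}

\paragraph{Broken $T$-symmetry}
In Section \ref{Tsym} we translate past corners into a property of
$\lambda$. The symmetry is broken exactly when, along some geodesic ray,
enough leaves run parallel to the ray on both of its sides. The amount
needed is again given by a convergence test (Theorem \ref{teoC}).

\paragraph{Growth, and rays of laminations}
Let $\Lambda(R)$ be the supremum of the masses of the transverse unit
geodesic arcs contained in the ball of radius $R$ about a base point. We
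show that if
\begin{equation}\label{growth}
\int^\infty e^{-\Lambda(R)/2}\d R=\infty
\end{equation}
then $\lambda$ produces both earthquakes and $\Uu^{-1}_\lambda$ is
$T$-symmetric. So $\Lambda(R)\le 2\log R+O(1)$ is enough, and the
constant $2$ is optimal for both conclusions. Along a ray $t\lambda$ the
two properties behave quite differently. $T$-symmetry, once lost, is
never recovered. On the other hand there is a $\lambda$ such that
$t\lambda$, $t>0$, produces a left earthquake if and only if $t$ is
irrational (Section \ref{rays}).

\paragraph{Earlier work}
The {\it bounded} laminations, those with $\sup\Lambda<\infty$, produce
earthquakes \cite{T}, and they correspond to the quasisymmetric
homeomorphisms \cite{GHL,S1}. For the graph of such a homeomorphism both
boundary components of the convex core are complete \cite{BDMS}. For
other curves they are known to be isometric to convex subsets of $\mh^2$
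with geodesic boundary, possibly with null triangles attached
\cite{BB2,BS2}. We know of no earlier necessary and sufficient condition
for completeness in terms of the curve.

The closest precedent for (\ref{testA}) is \v Sari\'c's description of
the shear functions on the Farey tessellation that give homeomorphisms
\cite{S2}. It uses the length of piecewise horocyclic paths across
nested geodesics. Our Lemmas \ref{frames} and \ref{onto} are the version
of that idea for laminations, and the dichotomy in the first of them is
the classical Seidel--Stern test for positive continued fractions. The
new step is Proposition \ref{endpoints}, which expresses the result by
the end-points alone. It is analogous to the limit circle criterion for
Krein strings \cite{KK}. For smooth convex surfaces in Minkowski space,
Bonsante, Seppi and Smillie \cite{BSS} have shown that incompleteness is
localized at one direction at infinity, and have given sufficient
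conditions on either side.

We do not treat the other parts of the programme of \cite{BB1}, namely
Wick rotations on geometrically infinite ends and spacetimes with
particles.

\section{Chains of leaves}\label{chains}

\paragraph{Laminations and cocycles}
We identify $S^1=\partial\mh^2$ with $\mr\cup\{\infty\}=\mathbb
P(\mr^2)$, oriented in the usual way. Let $\Omega\subset\mh^2$ be the
interior of the convex hull of a closed subset of $S^1$ with at least
three points. The main case is $\Omega=\mh^2$. Let $\lambda$ be a
measured geodesic lamination on $\Omega$. Its leaves are complete
geodesics, and its transverse measure has full support and is finite on
compact arcs of $\Omega$. The {\it strata} are the leaves and the
complementary regions, or {\it gaps}. We assume that every side of a gap
is a leaf, which is automatic if $\Omega=\mh^2$.

Fix a base point $o\in\Omega$ that is not on a weighted leaf. A leaf $l$
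not through $o$ bounds an open half-plane $H_l\not\ni o$, with closed
arc at infinity $I_l$. Let $Z_l\in\mathfrak{sl}(2,\mr)$ act by $+1$ on
the line of the terminal end-point of $I_l$, and by $-1$ on the line of
the initial one. Then $\exp(tZ_l/2)$ translates along $l$ by $t$, to the
left as seen from $o$.

Given $z\in\Omega$, list the leaves crossing $[o,z]$ as $l(t)$, where
$t$ is the mass crossed so far. A leaf of weight $w$ is kept for a time
$w$, or $w/2$ if it contains $z$. For $\theta\in\mr$ solve
\begin{equation}\label{cocycle}
\beta_\theta'=\tfrac{\theta}{2}\,\beta_\theta\,Z_{l(t)}\ ,\qquad
\beta_\theta(0)=Id\ .
\end{equation}
The final value $\beta_\theta(z)$ is the Epstein--Marden cocycle
\cite{EM} of $\theta\lambda$ between $o$ and $z$. Set
\[
E_\theta:\Omega\to\mh^2\ ,\qquad E_\theta(z)=\beta_\theta(z)\,z\ .
\]
We use the following standard properties \cite{T,EM}. The map $E_\theta$
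is injective. If $H^\theta_l=\beta_\theta(z)H_l$ for $z\in l$, then
$E_\theta^{-1}(H_l^\theta)=H_l\cap\Omega$. The half-plane $H^\theta_l$
depends continuously on $l$, and two of these half-planes are nested or
disjoint as the corresponding $H_l$ are.

As in \cite{BB1}, we say that $\lambda\in\ML$ {\it produces a left
earthquake} if $E_1$ is onto, and a {\it right} one if $E_{-1}$ is onto.
The map then extends to a homeomorphism of $S^1$ \cite{T}.

\begin{defi}{\rm
Let $l_n$ be a sequence of leaves that leaves every compact subset of
$\Omega$, with $H_{l_{n+1}}\subset H_{l_n}$. The leaves that separate
$o$ from some $l_n$ form a {\it chain}. We list them as $l(t)$, $0<t<M$,
and call $M\le\infty$ the {\it mass} of the chain.}
\end{defi}

\paragraph{Nested families}
A chain gives a decreasing family of closed arcs $I(t)=I_{l(t)}$.
Equation (\ref{cocycle}) makes sense for any such family, and we put
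$I_\theta(t)=\beta_\theta(t)I(t)$. Only the tail of the family will
matter, so we may start it wherever we wish.

The end-points of $I(t)$ are monotone functions of $t$. Fill in their
jumps by decreasing families of arcs along which $t$ is constant. Take as
a new parameter $r\ge 0$ the sum of $t$ and of the displacements of the
two end-points. Then $t$ and the end-points are Lipschitz functions of
$r$.

Choose locally Lipschitz vectors $u(r),v(r)\in\mr^2$ over the terminal
and the initial end-point, such that the arc is the projection of their
positive cone and $\det(u,v)$ is constant. Then $u'=\kappa u+Av$ and
$v'=Bu-\kappa v$, and $A,B\ge0$ because the arcs decrease. Multiplying
$u$ by $e^{-\int\kappa}$ and $v$ by $e^{\int\kappa}$ we get
\begin{equation}\label{frame}
u'=Av\ ,\qquad v'=Bu\ ,\qquad A,B\ge0\ .
\end{equation}
Let $N$ be the linear form with $N(u(0))=N(v(0))=1$. Both $N(u)$ and
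$N(v)$ are non-decreasing.

\begin{lem}\label{frames}
The arcs $I_\theta(t)$ decrease, and they have a frame (\ref{frame})
with coefficients $e^{-\theta t}A$ and $e^{\theta t}B$. They shrink to a
point if
\begin{equation}\label{horo}
\int\big(e^{-\theta t}A+e^{\theta t}B\big)\d r
\end{equation}
is infinite. Otherwise their end-points have distinct limits.
\end{lem}
\Dim Put $u_\theta=e^{-\theta t/2}\beta_\theta u$ and
$v_\theta=e^{\theta t/2}\beta_\theta v$. Since $Zu=u$ and $Zv=-v$,
equations (\ref{cocycle}) and (\ref{frame}) give
$u_\theta'=e^{-\theta t}Av_\theta$ and
$v_\theta'=e^{\theta t}Bu_\theta$. So it is enough to treat $\theta=0$.

If $A+B$ is integrable, the matrix $(u,v)$ converges, and its limit has
non-zero determinant. If not, $N(u)+N(v)\to\infty$, as its derivative is
at least $A+B$. The length of the arc in the affine line $N=1$ is a
constant times $1/(N(u)N(v))$, so it tends to $0$.
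\cvd

We call the family, or the chain, {\it $\theta$-convergent} when
(\ref{horo}) is finite. By the lemma, $I_\theta$ is
$\theta'$-convergent if and only if $I$ is
$(\theta+\theta')$-convergent. For a family of finite mass the property
does not depend on $\theta$.

\begin{lem}\label{onto}
$E_\theta$ is onto $\mh^2$ if and only if no chain is
$\theta$-convergent.
\end{lem}
\Dim For a $\theta$-convergent chain, the half-planes $H^\theta_{l_n}$
have a common point. Each $z\in\Omega$ is outside $H_{l_n}$ for large
$n$, since otherwise every $l_n$ would meet $[o,z]$. So that point is
not in the image of $E_\theta$.

Assume now that no chain is $\theta$-convergent, and take $w\in\mh^2$.
The leaves $l$ with $w\in H^\theta_l$ are nested. They cannot leave
every compact subset of $\Omega$, for they would form a
$\theta$-convergent chain. So, if there are any, they converge to a leaf
$l_*$, and $w$ is in the closure of $H^\theta_{l_*}$. If
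$w\in E_\theta(l_*)$ we are done.

Otherwise $l_*$ is the last leaf with $w\in H^\theta_{l_*}$. By
continuity no leaves accumulate on $l_*$ from $H_{l_*}$, so $l_*$ bounds
a gap $G$ on that side. For every other side $l$ of $G$ we have
$w\notin H^\theta_l$. Hence $w$ is in the image of $G$ or of one of its
sides. If $w$ is in no $H^\theta_l$, the same argument applies starting
from the stratum of $o$.
\cvd

\section{Earthquake failure}\label{quake}

The coefficients $A,B$ depend on the whole past of the family. The next
proposition replaces them by the end-points.

\begin{prop}\label{endpoints}
Let $I(t)$, $0\le t<\infty$, be a decreasing family of arcs, and let
$\theta>0$.
\begin{enumerate}
\item Suppose that $I(t)=[b(t),+\infty]\cup[-\infty,-a(t)]$ with
$a\ge0$, $b>0$, and that
\begin{equation}\label{testtheta}
\int^\infty\Big(e^{-\theta t}|a(t)|+\frac{e^{\theta t}}{b(t)}\Big)\d t
<\infty\ .
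\end{equation}
Then the family is $\theta$-convergent.
\item Suppose that the family is $\theta$-convergent. Take a half-plane
model in which the limit of the initial end-points $b(t)$ is $\infty$,
and call $-a(t)$ the terminal end-points. Then (\ref{testtheta}) holds.
\end{enumerate}
\end{prop}
The statement for $\theta<0$ is obtained by a reflection, which
exchanges the two end-points.
\medskip

\Dim (1) Put $\eps=1/b$. As $a$ and $\eps$ are monotone,
(\ref{testtheta}) forces $e^{-\theta t}a\to0$ and
$e^{\theta t}\eps\to0$. Hence their product $a\eps$ is integrable too.
The eigenvectors of $Z$ are $(-a,1)$ and $(1,\eps)$, so
\[
\frac Z2=\begin{pmatrix}-1/2&0\\0&1/2\end{pmatrix}
+\frac1{1+a\eps}\begin{pmatrix}a\eps&-a\\-\eps&-a\eps\end{pmatrix}.
\]
Write $\beta_\theta=G\cdot\mathrm{diag}(e^{-\theta t/2},e^{\theta t/2})$.
Then
\[
G'=\frac{\theta}{1+a\eps}\;G
\begin{pmatrix}a\eps&-e^{-\theta t}a\\-e^{\theta t}\eps&-a\eps
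\end{pmatrix}.
\]
The coefficients are integrable, so $G$ has a limit
$G_\infty\in SL(2,\mr)$. The end-points of $I_\theta(t)$ are
$G(-e^{-\theta t}a)$ and $G(e^{-\theta t}b)$. They tend to the distinct
points $G_\infty(0)$ and $G_\infty(\infty)$.
\smallskip

(2) Let $W<\infty$ be the integral (\ref{horo}). As $t$ is
non-decreasing, $\int_0^rA\le We^{\theta t(r)}$. Hence
\[
N(u)\le 1+N(v)\int_0^rA\le(1+W)\,e^{\theta t}N(v)\ ,\qquad
(\log N(v))'\le(1+W)\,e^{\theta t}B\ .
\]
So $N(v)$ is bounded. As $v'$ stays in the initial cone, $v$ converges
to a vector $v_\infty$.

Consider the linear form $\omega(w)=\det(w,v_\infty)/\det(u,v)$. The
vector $v_\infty-v(r)=\int_r^\infty Bu$ lies in the cone of $u(r)$ and
$v(r)$. This gives $\omega(u)\ge1$ and $\omega(v)\le0$. Then
$\omega(u)'=A\,\omega(v)\le0$, so $\omega(u)$ is bounded. Moreover
$\omega(v)'=B\,\omega(u)$ and $\omega(v)\to0$.

The coordinate $-N/\omega$ puts $[v_\infty]$ at $\infty$, and in it
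\[
0<a=\frac{N(u)}{\omega(u)}\le C\Big(1+\int_0^rA\Big)\ ,\qquad
0\le\frac1b=\frac{|\omega(v)|}{N(v)}\le C\int_r^\infty B\ .
\]
By Fubini's theorem the integral (\ref{testtheta}) is at most
$C(1+W)/\theta$. Any other admissible model differs from this one by an
affine map, which does not affect the convergence.
\cvd

\begin{teo}\label{teoA}
A lamination $\lambda\in\ML$ produces a left earthquake if and only if
none of its chains of infinite mass satisfies (\ref{testA}). The same
holds for right earthquakes, with $a$ and $b$ exchanged. Thus
$f\mapsto\lambda_f$ is a bijection from
$PSL(2,\mr)\backslash\mathrm{Homeo}_+(S^1)$ onto the set of laminations
without a chain satisfying (\ref{testA}).
\end{teo}
\Dim As $\Omega=\mh^2$, every chain shrinks to a point, so it is not
$0$-convergent. A chain of finite mass is therefore not $1$-convergent.
A chain of infinite mass is $1$-convergent if and only if it satisfies
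(\ref{testA}), by Proposition \ref{endpoints}. Now apply Lemma
\ref{onto}. The last statement follows from the Earthquake Theorem.
\cvd

\section{AdS $\ML$-spacetimes and their curves at infinity}\label{AdS}

\subsection{Convex core and bending}

The boundary of $\mx_{-1}\subset\mathbb P^3$ is the quadric
$S^1\times S^1$. Spacelike planes are bounded by the graphs of the
elements of $PSL(2,\mr)$. We use the time orientation of \cite{BB1}: on
the boundary $\partial_x$ is future directed and $\partial_y$ is past
directed. The isometry $(x,y)\mapsto(-x,-y)$ reverses time, and it
exchanges future and past corners.

Let $c$ be an achronal meridian and $K$ its convex hull. We need the
following facts, for which see \cite{M}, \cite[\S6]{BB1},
\cite[Ch.~6]{BB2}, \cite{BS1,BS2} and \cite{DS}.
\begin{enumerate}
\item[(a)] The future and past boundaries $\partial_\pm K$ are open
disks, and $c$ compactifies each of them to a closed disk. All support
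planes along $\partial_+K$ are spacelike, unless $c$ has a {\it future
sawtooth}, that is a vertical segment followed by a horizontal one. In
that case $\partial_+K$ contains a null triangle.

\item[(b)] If there is no future sawtooth, $\partial_+K$ is obtained by
bending some $\Omega$ along a lamination $\lambda$. The bending map is
an isometry onto $\partial_+K$, and it is proper as a map into
$\mx_{-1}$. Up to isometry, it sends the stratum of $z$ into the plane of
\[
g=\beta_1(z)\,\beta_{-1}(z)^{-1}\ ,
\]
and an ideal point $\zeta$ of that stratum to
$(\beta_{-1}(z)\zeta,\beta_1(z)\zeta)\in c$. These planes, together with
those given by the intermediate times on weighted leaves, are all the
support planes along $\partial_+K$. Each meets $\partial_+K$ in the
closure of a stratum.

\item[(c)] The domain of dependence bounded by $c$ is an
$\ML$-spacetime if and only if $\partial_+K$ is spacelike and complete,
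that is $\Omega=\mh^2$.

\item[(d)] If $c$ is the graph of a homeomorphism $f$, then $E_{1}$ and
$E_{-1}$ are onto, and $\lambda_f$ is the image of $2\lambda$ by
$E_{-1}$.
\end{enumerate}
By properness, every side of a gap in (b) is a leaf, so Section
\ref{chains} applies.

\begin{teo}\label{teoB}
Let $c$ be an achronal meridian.
\begin{enumerate}
\item $\partial_+K$ is spacelike and complete if and only if $c$ has no
future corner. The same holds for $\partial_-K$ and past corners. Hence
$c$ bounds an $\ML$-spacetime if and only if it has no future corner,
and this spacetime is $T$-symmetric if and only if $c$ has no past
corner either.
\item Let $c$ be the graph of a homeomorphism $f$, and let $0<s<1$. Then
$s\lambda_f$ produces a left earthquake if and only if $c$ has no
$s$-corner.
\end{enumerate}
\end{teo}

Both parts come from one statement.

\begin{prop}\label{main}
Assume that $c$ has no future sawtooth. Let $0<s<1$ and $\theta=2s-1$.
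Then $\lambda$ has a $\theta$-convergent chain if and only if $c$ has an
$s$-corner.
\end{prop}

Let us first deduce the theorem. The vertex of a future sawtooth is a
future corner, so in that case (1) follows from (a). Otherwise
$\Omega=\mh^2$ means that $E_0$ is onto, and we apply Lemma \ref{onto}
and the proposition with $s=1/2$. Time reversal gives the statement
about $\partial_-K$. For (2), by (d) and (\ref{cocycle}) the shearing
map of $s\lambda_f$ is $E_{2s-1}\circ E_{-1}^{-1}$, and we conclude in
the same way.

In the proof of the proposition we use the following notation. A chain
is parametrized by {\it twice} its mass, which we call $t$. Its bending
lines cut off decreasing arcs $c(t)\subset c$, going from a point
$(x_-,y_-)$ to a point $(x_+,y_+)$. The two projections of $c(t)$ are
$I_{-1}=[x_-,x_+]$ and $I_1=[y_-,y_+]$. With this parameter, Lemma
\ref{frames} shows that the following are equivalent:
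\begin{equation}\label{three}
\begin{array}{c}
\text{the chain is $\theta$-convergent;}\\
\text{$I_{-1}$ is $s$-convergent;}\qquad
\text{$I_1$ is $(s-1)$-convergent.}
\end{array}
\end{equation}

\subsection{From chains towards corners}

Take a $\theta$-convergent chain. At least one of the families $I_{-1}$,
$I_1$ shrinks to a point. Otherwise the bending lines would converge to
a spacelike geodesic of $\mx_{-1}$, against the properness of the
bending map. In particular the chain has infinite mass.

Choose coordinates in which the arcs are bounded intervals, with
$\lim x_-=0$ and $\lim y_+=0$. Apply Proposition \ref{endpoints}(2) to
$I_{-1}$ and its mirror image to $I_1$, after the change of coordinate
$z\mapsto-1/z$. By (\ref{three}) we get
\begin{equation}\label{four}
\int^\infty\Big(\frac{e^{-st}}{x_+}+e^{st}|x_-|
+\frac{e^{-(1-s)t}}{|y_-|}+e^{(1-s)t}y_+\Big)\d t<\infty\ .
\end{equation}
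Since one family shrinks, one of the two end-points of $c(t)$ tends to
$p=(0,0)$. So $p$ lies on every $c(t)$. We show that it is an
$s$-corner.

We have $D_+(h)\le y_+(n)$ for $h<x_+(n)$. In particular $D_+(h)=0$ for
$h<\lim x_+$. The interval $[x_+(n+1),x_+(n)]$ contributes to the
integral of the first term of (\ref{testB}) at most $1/(1-s)$ times
\[
\frac{y_+(n)^s}{x_+(n+1)^{1-s}}
=\Big(e^{(1-s)n}y_+(n)\Big)^{s}
\Big(\frac{e^{-sn}}{x_+(n+1)}\Big)^{1-s}
\le e^{(1-s)n}y_+(n)+\frac{e^{-sn}}{x_+(n+1)}\ .
\]
This is summable, by (\ref{four}) and the monotonicity of $x_+$ and
$y_+$.

Similarly $D_-(h)\ge|y_-(n+1)|$ for $h>|x_-(n+1)|$. So the interval
$[\,|x_-(n+1)|,|x_-(n)|\,]$ contributes to the second term at most
$1/(1-s)$ times
\[
\frac{|x_-(n)|^{1-s}}{|y_-(n+1)|^{s}}
\le e^{sn}|x_-(n)|+\frac{e^{-(1-s)n}}{|y_-(n+1)|}\ ,
\]
which is again summable. If $x_-(n)=0$ for some $n$, then
$D_-\ge|y_-(n)|>0$ and the second term is integrable anyway. This proves
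one half of Proposition \ref{main}.

\subsection{From corners towards chains}

\paragraph{Support planes in coordinates}
Let $p\in c$. As $c$ is simple, it is not contained in the union of the
horizontal and vertical circles through $p$. So we can take coordinates
such that $p=(0,0)$ and $p'=(\infty,\infty)\in c$. These points cut $c$
into two branches, $c_+\subset[0,\infty]^2$ and
$c_-\subset[-\infty,0]^2$.

Represent a point of $c_\pm$ by unit vectors $\xi,\eta$ positively
proportional to $(x,1)$ and $(y,1)$, with $(\pm1,0)$ standing for
$\pm\infty$. Then $\xi\otimes\eta$ is a continuous lift of $c$ to
$\mr^4$. The plane of
\[
g=\begin{pmatrix}P&-Q\\R&S\end{pmatrix},\qquad PS+QR=1\ ,
\]
is the zero set of the linear form $\det(\eta,g\xi)$. Up to a positive
factor this form is
\[
\ell_g=Rxy+Q-Px+Sy\ ,
\]
and at points with an infinite coordinate we read $\ell_g$ on the lift.

For a support plane we choose the sign of $g$ so that $\ell_g\ge0$ on
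$c$. Evaluating at $p$ and $p'$ gives $Q,R\ge0$. At a point of contact
with $c$ we have $g\xi=\kappa\eta$, and $\kappa$ has the sign of
$\partial_y\ell_g$. As $\partial_y$ is past directed, the plane supports
$K$ from the future if and only if $\kappa>0$.

Suppose that such a plane has contacts
$(x_\pm,y_\pm)\in c_\pm\setminus\{p,p'\}$. The first coordinate of
$g\xi$ is non-negative at the contact on $c_+$, and the second one is
non-negative at the contact on $c_-$. This excludes $x_+=0$ and
$x_-=-\infty$, which would make the contact equal to $p$ or $p'$, and it
gives
\begin{equation}\label{contact}
0\le Q/x_+\le P\ ,\qquad 0\le R\,|x_-|\le S\ .
\end{equation}

\paragraph{The corner at scale $e^{-\sigma}$}
We measure how close the branches are to a sawtooth by
\[
\rho_+(\sigma)=\inf_{c_+}\max\Big(e^\sigma y,\frac{e^{-\sigma}}{x}\Big)
\ ,\qquad
\rho_-(\sigma)=\inf_{c_-}
\max\Big(e^\sigma|x|,\frac{e^{-\sigma}}{|y|}\Big)\ .
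\]
Notice that
\begin{equation}\label{lip}
\rho_\pm(\sigma')\le e^{|\sigma-\sigma'|}\rho_\pm(\sigma)\ .
\end{equation}

\begin{lem}\label{scale}
The point $p$ is an $s$-corner if and only if
\begin{equation}\label{rho}
\int_0^\infty\big(e^{(1-2s)\sigma}\rho_+
+e^{(2s-1)\sigma}\rho_-\big)\d\sigma<\infty\ .
\end{equation}
In this case $\rho_+\rho_-$ is integrable and tends to $0$.
\end{lem}
\Dim For $\rho>0$ put $x=e^{-\sigma}/\rho$ and $y=\rho e^{-\sigma}$. As
$c_+$ is monotone, $\rho_+(\sigma)\le\rho$ if $D_+(x)\le y$, and
$\rho_+(\sigma)\ge\rho$ if $D_+(x)>y$. Write $\rho_+(\sigma)$ as the
length of the interval $0<\rho<\rho_+(\sigma)$, and change variables
from $(\sigma,\rho)$ to $(x,y)$. We obtain
\begin{align*}
\int_0^\infty e^{(1-2s)\sigma}\rho_+\d\sigma
&=\frac12\iint_{xy<1,\ y<D_+(x)}x^{s-2}y^{s-1}\d x\d y\\
&=\frac1{2s}\int_0^\infty\min\big(D_+(x),1/x\big)^s\,x^{s-2}\d x\ .
\end{align*}
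In the same way, with $x=\rho e^{-\sigma}$ and $y=e^{-\sigma}/\rho$,
\begin{align*}
\int_0^\infty e^{(2s-1)\sigma}\rho_-\d\sigma
&=\frac12\iint_{xy<1,\ y>D_-(x)}x^{-s}y^{-s-1}\d x\d y\\
&=\frac1{2s}\int_0^\infty\max\big((xD_-(x))^{-s}-1,\,0\big)\d x\ .
\end{align*}
These are finite exactly when the two terms of (\ref{testB}) are
integrable at $0$. By (\ref{lip}), both terms in (\ref{rho}) then tend
to $0$. Their product is $\rho_+\rho_-$.
\cvd

From now on $p$ is an $s$-corner. Fix $\sigma_0$ such that
$\rho_+\rho_-\le1/32$ for $\sigma\ge\sigma_0$.

\begin{lem}\label{bound}
Let $\sigma\ge\sigma_0$, and let $P,Q,R,S\ge0$ satisfy
$Re^{-\sigma}+Qe^\sigma\le2$. If $Rxy+Q-Px+Sy\ge0$ on $c$, then
$P\le4\rho_+(\sigma)$ and $S\le4\rho_-(\sigma)$.
\end{lem}
\Dim On $c_+$ the hypothesis reads $P\le Ry+Q/x+Sy/x$. Taking the
infimum, $P\le2\rho_++S\rho_+^2$. On $c_-$ we divide by $|y|$ and get
$S\le2\rho_-+P\rho_-^2$. Substituting each inequality in the other,
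\[
P\le\frac{2\rho_+}{1-\rho_+\rho_-}\ ,\qquad
S\le\frac{2\rho_-}{1-\rho_+\rho_-}\ .
\]
\cvd

\paragraph{Planes touching both branches}
Fix $\sigma\ge\sigma_0$. Consider the pairs $P,S\ge0$ such that
\[
\ell=e^\sigma xy+e^{-\sigma}-Px+Sy\ge0\quad\text{on }c\ .
\]
They include $(0,0)$, and they form a compact set by Lemma \ref{bound}.
Take a pair with $P+S$ maximal. Then $\ell$ vanishes somewhere on $c_+$.
Otherwise we could increase $P$, since this does not decrease $\ell$ on
$c_-$. In the same way $\ell$ vanishes somewhere on $c_-$. It is
positive at $p$ and $p'$.

Dividing by $\sqrt{1+PS}$, we get a spacelike support plane $g_\sigma$
that touches both branches away from $p$ and $p'$. At a corner
$D_+(h)\to0$, so $x>0$ on $c_+\setminus\{p\}$. At the contact on $c_+$
the second coordinate of $g_\sigma\xi$ is therefore positive, and
$\kappa>0$. So the chord joining the two contacts lies in $\partial_+K$.
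As $PS\le1/2$, the entry $R$ of $g_\sigma$ tends to $\infty$ with
$\sigma$.

\paragraph{The chain}
A bending line that lies between two of these chords also joins
$c_+\setminus\{p,p'\}$ to $c_-\setminus\{p,p'\}$. By (b), any two of the
planes $g_\sigma$ are thus connected by a path $g(t)$ of future support
planes, each containing such a line. Here $t$ is twice the mass crossed.
Orient the path towards $p$, and let $(x_\pm,y_\pm)$ be the end-points
of the line at time $t$. Differentiating $g=\beta_1\beta_{-1}^{-1}$ we
find $g'=\frac12gZ$, where
\[
Z=\frac1{x_+-x_-}
\begin{pmatrix}x_++x_-&-2x_+x_-\\2&-x_+-x_-\end{pmatrix}
\]
is the generator of the arc $[x_-,x_+]$ (take the limit if
$x_+=\infty$). The lower left entry gives
\begin{equation}\label{Rprime}
R'=\frac R2+\frac{S-R\,|x_-|}{x_+-x_-}\ .
\end{equation}
By (\ref{contact}), $R'\ge R/2$. So $R$ increases towards $p$, and the
paths between the planes $g_\sigma$ fit together in one path $g(t)$,
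$0\le t<M$, along which $R\to\infty$. We start it where
$R\ge e^{\sigma_0}$.

Now set $\sigma(t)=\log R(t)$. Then
$Re^{-\sigma}+Qe^\sigma=2-PS\le2$, and Lemma \ref{bound} applies to
$g(t)$. In particular $QR=1-PS\ge1/2$. So (\ref{contact}) gives
\begin{equation}\label{leaves}
\frac1{x_+}\le2PR\le8e^{\sigma}\rho_+(\sigma)\ ,\qquad
|x_-|\le\frac SR\le4e^{-\sigma}\rho_-(\sigma)\ ,
\end{equation}
and (\ref{Rprime}) gives
\[
0\le\sigma'-\frac12\le\frac{S}{Rx_+}
\le32\,\rho_+(\sigma)\rho_-(\sigma)\ .
\]
Since $\d t\le2\d\sigma$ and $\rho_+\rho_-$ is integrable, we conclude
that $t=2\sigma+O(1)$. In particular $M=\infty$. The bending lines
therefore leave every compact subset of $\Omega$, and from some time on
they form the tail of a chain. By (\ref{leaves}) and (\ref{rho}),
\[
\int_0^\infty\Big(\frac{e^{-st}}{x_+}+e^{st}|x_-|\Big)\d t
\le C\int_{\sigma_0}^\infty
\big(e^{(1-2s)\sigma}\rho_++e^{(2s-1)\sigma}\rho_-\big)\d\sigma
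<\infty\ .
\]
Proposition \ref{endpoints}(1), with $a=1/x_+$ and $b=1/|x_-|$, shows
that $I_{-1}$ is $s$-convergent. By (\ref{three}) the chain is
$\theta$-convergent. This completes the proof of Proposition \ref{main}
and of Theorem \ref{teoB}.
\cvd

\section{$T$-symmetry}\label{Tsym}

Let $\lambda\in\ML$. Let $\gamma$ be a geodesic that crosses no leaf,
and take a half-plane model in which $\gamma$ joins $0$ to $\infty$. For
$n\ge0$ put $J_n^\pm=\pm[2^{-n-1},2^{-n}]$. We say that a leaf {\it
encloses} $J_n^\pm$ if the open arc that it cuts off on the side away
from $\gamma$ contains $J_n^\pm$. Let $\tau_n^\pm$ be the mass of the
leaves that enclose $J^\pm_n$. If $\gamma$ is itself a leaf, we count it
on each side with half of its weight.

\begin{teo}\label{teoC}
$\Uu^{-1}_\lambda$ fails to be $T$-symmetric if and only if, for some
$\gamma$ and some model as above,
\begin{equation}\label{testC}
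\sum_{n\ge0}\big(e^{-\tau_n^+}+e^{-\tau_n^-}\big)<\infty\ .
\end{equation}
\end{teo}
\Dim By Theorem \ref{teoB} we have to find the past corners of
$c=c_\lambda$.
\smallskip

{\it Every past corner is an end-point of a geodesic of $\mx_{-1}$
contained in $\partial_+K$.} Let $p$ be a past corner, and use the
coordinates of Section \ref{AdS}. By monotonicity, $x=o(y)$ on $c_+$ and
$y=o(x)$ on $c_-$ near $p$. So there is a punctured neighbourhood of $p$
in $c$ on which $\ell=Rxy-x+y$ is positive for every $R\ge0$. Outside
it, $y$ is bounded away from $0$ on $c_+$, and $x$ is on $c_-$. Hence
$\ell\ge0$ on $c$ for large $R$.

Take the least such $R\ge0$. Then $\ell$ has a second zero on $c$, by
compactness if $R>0$, and at $p'$ if $R=0$. It defines a spacelike
support plane with $\kappa>0$ at $p$. So the chord joining the two zeros
lies in $\partial_+K$. By (b), it comes from a geodesic $\gamma$ of
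$\mh^2$ that crosses no leaf.
\smallskip

Now fix any $\gamma$ and any model as in the statement, and base the
cocycles on $\gamma$. Then $c$ contains $p=(0,0)$ and
$p'=(\infty,\infty)$. It remains to show that $p$ is a past corner if
and only if (\ref{testC}) holds. Put
\[
\rho_n^+=\inf_{c_+}\max\Big(2^nx,\frac{2^{-n}}{y}\Big)\ ,\qquad
\rho_n^-=\inf_{c_-}\max\Big(2^n|y|,\frac{2^{-n}}{|x|}\Big)\ .
\]
By time reversal, Lemma \ref{scale} and (\ref{lip}), $p$ is a past
corner if and only if $\sum(\rho_n^++\rho_n^-)<\infty$. Define
\[
T_n^\pm=\min_{j\ge0}
\Big(\min\big(\tau_j^\pm,\tfrac j3\big)+\tfrac{|n-j|}3\Big)\ .
\]
Then $\sum e^{-T_n^\pm}\le C\sum(e^{-\tau_j^\pm}+e^{-j/3})$. So the
theorem follows from the claim
\begin{equation}\label{claim}
\tfrac12\,e^{-\tau_n^\pm}\ \le\ \rho_n^\pm\ \le\ e^{3-T_n^\pm}\ .
\end{equation}
The reflection in $\gamma$ exchanges the two sides, and also $\beta_1$
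and $\beta_{-1}$. So we only consider the sign $+$, and omit it.

Let $l(t)$, $0<t<\tau_n$, be the leaves that enclose $J_n$, and let
$\zeta\in J_n$. By (\ref{cocycle}), the point $\beta_{\pm1}(T)\zeta$ is
obtained by letting $\zeta$ flow for a time $T$, where at time $w$ we
use the translation along $l(T-w)$. The point stays in the arc of this
leaf. If the arc is $(a,b)$, the logarithm of the position $z$ moves
with velocity $\pm V$, where
\begin{equation}\label{speed}
V=\frac{(1-a/z)(1-z/b)}{1-a/b}\ ,\qquad
\Big(1-\frac az\Big)\Big(1-\frac zb\Big)\le V\le1\ .
\end{equation}

{\it Lower bound.} There is a $\zeta\in J_n$ which is an ideal point of
a stratum reached from $\gamma$ after a mass $\tau_n$. Indeed, the
enclosing leaves converge to a leaf. Either this has an end-point in
$J_n$, or it is the last enclosing leaf, and then the gap behind it has
an ideal point in $J_n$. If no leaf encloses $J_n$, take the gap that
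contains $\gamma$.

By (b) and (\ref{speed}), $c_+$ contains a point $(x_0,y_0)$ with
$x_0\ge\zeta e^{-\tau_n}$ and $y_0\le\zeta e^{\tau_n}$. Every point of
$c_+$ has $x\ge x_0$ or $y\le y_0$. Hence
$\rho_n\ge\min(2^nx_0,2^{-n}/y_0)\ge\frac12e^{-\tau_n}$.
\smallskip

{\it Upper bound.} The leaves enclosing $J_i$, and those enclosing
$J_{i+1}$, are two initial segments of the nested family of leaves that
enclose the common end-point. So they agree up to the mass
$\min(\tau_i,\tau_{i+1})$. Put $T=T_n$. Since $\tau_i\ge T-|n-i|/3$ and
$T\le n/3$, we deduce that
\begin{equation}\label{enclose}
l(t)\ \text{ encloses }\ J_{n-j},\dots,J_{n+j}\quad\text{ if }\quad
0<t<T-j/3\ .
\end{equation}
Take $\zeta=2^{-n}$. By (\ref{enclose}), the end-points of $l(T-w)$ are
at logarithmic distance at least $(3w-1)\log2\ge2w-1$ from $\zeta$. At
time $w$ the point has moved by at most $w$. So (\ref{speed}) gives
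$V\ge1-2e^{1-w}$ for $w\ge1$, and the total displacement is at least
$T-3$. That is
\[
x_1:=\beta_{-1}(T)\zeta\le2^{-n}e^{3-T}\ ,\qquad
y_1:=\beta_1(T)\zeta\ge2^{-n}e^{T-3}\ .
\]
The point $(x_1,y_1)$ is on the graph of the future support plane
$g=\beta_1(T)\beta_{-1}(T)^{-1}$. Hence
$\ell_g(x_1,y)=(Rx_1+S)(y-y_1)$. If we let $T$ decrease to $0$, then
$y_1$ stays finite, so $Rx_1+S$ does not vanish. It equals $1$ at $T=0$,
so it is positive. Thus the points of $c_+$ with $x=x_1$ have
$y\ge y_1$, and $\rho_n\le e^{3-T}$. This proves (\ref{claim}).
\cvd

\section{Growth conditions and rays of laminations}\label{rays}

\paragraph{Beyond bounded laminations}

\begin{cor}\label{lehto}
If $\lambda\in\ML$ satisfies (\ref{growth}), then it produces both a
left and a right earthquake, and $\Uu^{-1}_\lambda$ is $T$-symmetric.
\end{cor}
\Dim Let $k_R$, $R\in\mr$, be the unit geodesic arc centred at $ie^R$
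and orthogonal to the imaginary axis. It lies within a distance $|R|+C$
of the base point. There is a $\delta>0$ such that $k_R$ is crossed by
every geodesic having one end-point of modulus at most $\delta e^R$ and
the other of modulus at least $e^R/\delta$.

Suppose that a chain satisfies (\ref{testA}). For large $R$ put
\[
t_1(R)=\inf\{t: b(t)\ge e^R/\delta\}\ ,\qquad
t_2(R)=\sup\{t: a(t)\le\delta e^R\}\ .
\]
Then $\Lambda(R+C)\ge t_2-t_1$, and so
$2e^{-\Lambda(R+C)/2}\le e^{R-t_2}+e^{t_1-R}$. We have
$e^R<a(t)/\delta$ when $t>t_2(R)$, and $e^R>\delta b(t)$ when
$t<t_1(R)$. By Fubini's theorem,
\[
\int^\infty\big(e^{R-t_2}+e^{t_1-R}\big)\d R\le
C'+\frac1\delta\int^\infty
\Big(\frac{a(t)}{e^t}+\frac{e^t}{b(t)}\Big)\d t<\infty\ ,
\]
against (\ref{growth}). Right earthquakes are treated by reflection.

Suppose now that (\ref{testC}) holds. Fix $j$ with $2^{-j}\le\delta$. By
(\ref{enclose}), the arc $k_{-n\log2}$ has mass at least
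$T_n^++T_n^--2j/3$. Hence
$e^{-\Lambda(n\log2+C)/2}\le C''(e^{-T_n^+}+e^{-T_n^-})$ is summable,
which again contradicts (\ref{growth}).
\cvd

\paragraph{$T$-symmetry along a ray}
Replacing $\lambda$ by $t\lambda$ multiplies every $\tau_n^\pm$ by $t$.
So Theorem \ref{teoC} has the following consequence.

\begin{cor}
For every $\lambda\in\ML$ there is a $t_c\in[0,\infty]$ such that
$\Uu^{-1}_{t\lambda}$ is $T$-symmetric for $0\le t<t_c$, and is not for
$t>t_c$. It is the infimum, over all $\gamma$ and all models, of the
exponent of convergence of
$\sum(e^{-t\tau_n^+}+e^{-t\tau_n^-})$.
\end{cor}
\cvd

\paragraph{Earthquakes along a ray}
There is an example in \cite{BB1} in which $2\lambda$ produces a left
earthquake and $\lambda$ does not. Much more is possible.

\begin{prop}
Let $\Theta\subset\mr$ be a $G_\delta$ set containing $0$. There is a
locally finite lamination $\lambda\in\ML$ such that $E_\theta$ is onto
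if and only if $\theta\in\Theta$.
\end{prop}
\Dim The complement of $\Theta$ is a countable union of compact sets. We
can place the laminations corresponding to these in disjoint half-planes
that go to infinity. So, by Lemma \ref{onto}, it is enough to treat
$\Theta=\mr\setminus F$ with $F$ compact and non-empty.

Form a rooted tree of closed intervals. The root is the convex hull of
$F$. An interval $J\subset F$ has one child, equal to $J$. Otherwise $J$
has two children, obtained by removing a longest component of
$J\setminus F$. Along each branch the intervals decrease to a component
of $F$, and every component occurs.

We attach a leaf, given by a frame $(u,v)$, to each vertex. Let
$0=m_0<m_1<\cdots$ with $m_n/n\to\infty$, and give the leaves of
generation $n$ the weight $m_{n+1}-m_n$. The frame of the root is
arbitrary. If $J=[\theta_1,\theta_2]$ is in generation $n\ge1$ and its
parent has frame $(u,v)$, set
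\[
u_J=u+A_Jv\ ,\quad v_J=v+B_Ju_J\ ,\qquad
A_J=2^{-n}e^{\theta_1m_n}\ ,\quad B_J=2^{-n}e^{-\theta_2m_n}\ .
\]
The arc of $J$ consists of the points $[u+zv]$ with
$A_J\le z\le A_J+1/B_J$. The intervals of two siblings are disjoint, so
their arcs are disjoint if $m_n$ is large enough. We choose the $m_n$ in
this way.

Along a branch, fill each jump by moving first $u$ and then $v$. The
integral (\ref{horo}) becomes
\[
\sum_n2^{-n}\big(e^{(\theta_1-\theta)m_n}+e^{(\theta-\theta_2)m_n}\big)
\ ,
\]
where $[\theta_1,\theta_2]$ is the $n$-th interval of the branch. This
is finite if and only if $\theta$ lies in the limit interval. As
$0\notin F$, the arcs of every branch shrink to a point. By K\"onig's
lemma only finitely many leaves meet a given compact set, so we have an
element of $\ML$. Its chains are the branches, and Lemma \ref{onto}
concludes the proof.
\cvd

\section{Examples}

\paragraph{A cusp}
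Suppose that $\lambda$ is invariant under $z\mapsto z+1$ and has
vertical leaves, as for the three-punctured sphere in \cite{T,BB1}. The
vertical leaves on the left of the base point form a chain with
$a(t)=O(t)$ and $b=\infty$, and those on the right form a mirror chain.
So both earthquakes fail. If $\gamma$ is a vertical leaf and we move the
cusp to $0$, the numbers $\tau_n^\pm$ grow like $2^n$. So $t_c=0$.

\paragraph{The threshold for earthquakes}
Fix $q>1$. Take the leaves with end-points $-e^tt^{-q}$ and $e^tt^{q}$,
for $t\ge q$, with the measure $\mathrm dt$. The leaf of parameter $t$
passes within distance $1$ of a point $z$ only if
$\big|t-\log|z|\big|\le q\log t+1$. Hence
$\Lambda(R)\le2q\log R+O(1)$. The integrand of (\ref{testA}) is
$2t^{-q}$, up to constant factors, so there is no left earthquake. Thus
the constant $2$ cannot be increased in the first conclusion of
Corollary \ref{lehto}.

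\paragraph{The threshold for $T$-symmetry}
Take the leaves joining $0$ to $\pm r$, for $0<r\le1/e$. On each side,
give the leaves between $r$ and $1/e$ the mass $\log\log(1/r)$. Then
$\tau_n^\pm=\log n+O(1)$ and $\Lambda(R)\le2\log R+O(1)$. By Corollary
\ref{lehto} and Theorem \ref{teoC}, $\Uu^{-1}_{t\lambda}$ is
$T$-symmetric if and only if $t\le1$. So the constant $2$ is optimal
here too. In each of the two chains the finite end-point grows doubly
exponentially with the mass. Hence every $t\lambda$ produces both
earthquakes, and the symmetry is broken without any earthquake failure.

\paragraph{Two powers}
Let $f$ be a homeomorphism of $S^1$ which is a diffeomorphism away from
$0$. Suppose that near $0$ it equals $x^\alpha$ for $x\ge0$ and
$-|x|^\beta$ for $x\le0$. The only possible corner is $(0,0)$, and it is
an $s$-corner if and only if
\[
\frac1{1+\alpha}<s<\frac1{1+\beta}\ .
\]
These are exactly the times at which the earthquake path from the
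identity to $f$ leaves the group of homeomorphisms. If $\beta<1<\alpha$,
the graph of $f$ bounds no $\ML$-spacetime. If $\alpha<1<\beta$, it
bounds one with broken $T$-symmetry. So both phenomena occur for
bi-H\"older homeomorphisms with exponents arbitrarily close to $1$.

\end{document}
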